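\documentclass[10pt, reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ve}{\varepsilon}

\title{Sub-ballistic blast fronts in the one-dimensional cold hard-point gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider infinitely many point masses at rest on a line, finitely many of which are set in motion. The evolution is Newtonian, with elastic collisions. For two alternating masses, simulations show a front that slows down like the Taylor--von Neumann--Sedov blast wave. It was recently discovered, however, that for certain mass ratios the front travels forever at constant speed. We prove that this can happen only if the ratio is an \emph{algebraic unit}. For every other ratio, in particular for every rational ratio different from one, and for all initial velocities, the position of the front is $o(t)$. The same holds almost surely for independent random masses with a continuous law, bounded away from zero. As a consequence, when such a gas fills a half-line and is struck at its free end, every particle is eventually ejected backwards. On the whole line, the radius of the blast is at least of the predicted order $t^{2/3}$. The proof combines a virial estimate for the energy in cones issued from the front with an arithmetic property of products of collision matrices. No ergodic property of the dynamics is assumed.
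\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
A \emph{medium} is a sequence of masses $(m_n)_{n\in\Z}$ with $\inf_n m_n>0$, together with a strictly increasing sequence of sites $(y_n)_{n\in\Z}$ such that $y_0=0$ and $y_n\to\pm\infty$ as $n\to\pm\infty$. Particle $n$ has mass $m_n$, position $x_n(t)$ and velocity $v_n(t)$. The gas is \emph{cold}:
\begin{equation}\label{data}
x_n(0)=y_n \ \text{ for all } n,\qquad v_n(0)=0 \ \text{ for all but finitely many } n.
\end{equation}
In the \emph{blast problem} all the particles are present. In the \emph{splash problem} we keep only those with $n\ge0$.

Particles move freely between collisions. When $x_k=x_{k+1}$ and $v_k>v_{k+1}$, the velocities are transformed by the linear map $S_k$ given by
\begin{equation}\label{coll}
v_k\mapsto v_k-\frac{2m_{k+1}}{m_k+m_{k+1}}(v_k-v_{k+1}),\qquad
v_{k+1}\mapsto v_{k+1}+\frac{2m_{k}}{m_k+m_{k+1}}(v_k-v_{k+1}),
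\end{equation}
the other velocities being unchanged. If three or more particles meet, \eqref{coll} is applied to approaching neighbors, in any order, until none are left. Velocities are taken right-continuous. By Lemma \ref{lem:count} below, this procedure is defined for all $t\ge0$. Any of its outcomes is called a \emph{motion}, and our results hold for all of them. The total momentum and the energy
\[
E:=\frac12\sum_n m_nv_n^2
\]
are conserved, and we assume $E>0$.

A particle is \emph{disturbed} at time $t$ if its velocity has been nonzero at some time in $[0,t]$. The \emph{front} and the \emph{radius} are
\[
X(t):=\max\{y_n : n \text{ is disturbed at time } t\},\qquad
R(t):=\max\{|y_n| : n \text{ is disturbed at time } t\}.
\]
Energy conservation bounds all speeds, so that $R(t)=O(t)$. For equal masses this cannot be improved, since collisions merely exchange velocities. The standard model without this degeneracy is the \emph{alternating gas}
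\begin{equation}\label{AHP}
m_{2n}=\mu\, m,\qquad m_{2n+1}=m,\qquad m,\mu>0,\quad \mu\neq1.
\end{equation}

\subsection{Blast waves and domino fronts}
The classical theory of strong explosions \cite{Taylor,Sedov} predicts that, in a one-dimensional cold gas of mass density $\rho$, the radius grows like $(Et^2/\rho)^{1/3}$. The particle version of the problem was studied by Antal, Krapivsky and Redner \cite{AKR}. Chakraborti, Ganapa, Krapivsky and Dhar \cite{CGKD,GCKD} computed the self-similar solution of the Euler equations, which gives
\begin{equation}\label{TvNS}
R(t)^3\sim\frac{1071}{152}\,\frac{Et^2}{\rho},
\end{equation}
and found very close agreement with simulations of \eqref{AHP} for the mass ratio $2$. In the splash problem, hydrodynamics and simulations again give a decelerating front, together with a stream of particles ejected into the vacuum \cite{AKR,CDK}.

These predictions are not valid for every $\mu\ne1$. Holovatch, Kozitsky, Pilorz and Holovatch \cite{H1,H2} found an infinite family of mass ratios for which the energy can be handed on without loss, as in a row of dominoes. The particles behind the front stop exactly, nothing is ejected, and the front moves ballistically; see Remark \ref{rem:domino}.

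The first question about the model is therefore whether, for a given ratio, the front slows down at all. As far as we know, for the deterministic dynamics no upper bound better than $O(t)$ was available for any ratio, nor for random masses. One difficulty is that energy left behind in one collision can be brought back to the front by later ones. This is exactly what happens in the domino solutions.

\subsection{Main results}

\begin{defn}[Sub-ballistic media]
A medium is \emph{sub-ballistic} if every motion, in the blast problem as well as in the splash problem, satisfies
\[
\lim_{t\to+\infty}\frac{R(t)}{t}=0.
\]
\end{defn}

Recall that a number is an \emph{algebraic unit} if it is a root of a polynomial with integer coefficients whose leading and constant coefficients are both $\pm1$.

\begin{thm}[The alternating gas]\label{T1}
Let the masses be given by \eqref{AHP}, where $\mu$ is not an algebraic unit.
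\begin{enumerate}
\item If the spacings $y_{n+1}-y_n$ lie between two positive constants, the medium is sub-ballistic.
\item If the spacings form a stationary ergodic sequence with finite mean, the medium is almost surely sub-ballistic.
\end{enumerate}
\end{thm}

\begin{rem}
Only countably many ratios are excluded. The theorem covers all transcendental $\mu$ and all rational $\mu\ne1$, including the ratio $2$ of \cite{CGKD}. Item (2) includes Poisson positions. There is no genericity assumption on the initial velocities.
\end{rem}

\begin{rem}\label{rem:domino}
The arithmetic hypothesis cannot be dropped. Here is the simplest instance of the mechanism of \cite{H1,H2}. Let $g=(1+\sqrt5)/2$ and $\mu=g^3=2+\sqrt5$, a root of $z^2-4z-1$. Take $y_n=n$ and $v_0(0)=1$, with all other particles at rest. The successive values of $(v_0,v_1,v_2)$ are
\[
(1,0,0)\to(g^{-1},g,0)\to(g^{-1},-1,g^{-1})\to(0,g,g^{-1})\to(0,0,1).
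\]
The last of these collisions occurs at $x=t=g^2<3$. The pattern then repeats, and $X(t)\sim t$. We do not determine which units admit ballistic fronts.
\end{rem}

Our second result concerns disordered media.

\begin{thm}[Random masses]\label{T2}
Let $(m_n,\,y_{n+1}-y_n)_{n\in\Z}$ be stationary and ergodic, with finite mean spacing and with masses bounded below by a positive constant. Assume one of the following:
\begin{enumerate}
\item the masses are independent, and their law is not purely atomic;
\item the masses take exactly two values, each with positive probability, and the ratio of these values is not an algebraic unit.
\end{enumerate}
Then the medium is almost surely sub-ballistic.
\end{thm}

These theorems determine the fate of each particle in the splash problem.

\begin{thm}[Every particle is ejected]\label{T3}
Consider the splash problem with positive total momentum, in a medium as in Theorem \ref{T1} or \ref{T2}. Then (almost surely, in the random cases) every particle undergoes only finitely many collisions, and afterwards moves with a strictly negative velocity.
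\end{thm}

Finally, we record an elementary lower bound of the order predicted by \eqref{TvNS}.

\begin{prop}[Lower bound for the blast]\label{P4}
Consider the blast problem in any medium with mass density $\rho\in(0,\infty)$, meaning that $\sum_{0\le\pm y_n\le r}m_n\sim\rho r$ as $r\to\infty$, for both signs. Then
\[
\liminf_{t\to+\infty}\frac{R(t)^3}{t^2}\ \ge\ \frac{3E}{2\rho}.
\]
\end{prop}

\begin{rem}
For equally spaced particles with $\mu=2$, for instance, we obtain $t^{2/3}\lesssim R(t)=o(t)$. We do not prove the conjectured upper bound $R(t)\lesssim t^{2/3}$.
\end{rem}

The proof of Theorems \ref{T1} and \ref{T2} has two parts. The first is algebraic. Suppose that a finite sequence of collisions transfers \emph{all} the energy from one side to the other of a bond joining different masses. Then a certain minor of the product of the collision matrices vanishes. This minor is a rational function of $\mu$ that equals $\pm1$ at $\mu=0$ and at $\mu=\infty$, which forces $\mu$ to be a unit. For other ratios, a front moving at positive speed must keep leaving energy behind.

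The second part shows that this energy cannot always be recovered. We prove a time-integrability estimate for the energy in narrow cones issued from the front, and upgrade it to pointwise smallness by means of an energy localized with an expanding weight. This two-step scheme comes from the virial method for dispersive equations; see Martel and Merle \cite{MM} and Kowalczyk, Martel and Mu\~noz \cite{KMM}, and, for expanding weights, Mu\~noz and Ponce \cite{MP} and Alejo, Cortez, Kwak and Mu\~noz \cite{ACKM}. Here the integrability is obtained by averaging over the vertex of the cone. Apart from Birkhoff's ergodic theorem, the proofs are self-contained.

\subsection*{Organization of this paper}
Section \ref{S2} contains basic facts on the dynamics, and Section \ref{S3} the algebraic part of the argument. The virial estimates are proved in Section \ref{S4}, and Theorems \ref{T1} and \ref{T2} in Section \ref{S5}. Section \ref{S6} is devoted to Theorem \ref{T3} and Proposition \ref{P4}.

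\section{Preliminaries}\label{S2}

\subsection{The number of collisions}
For integers $a<d$, equip the space $\R^{[a,d]}$ of vectors $(v_a,\dots,v_d)$ with the scalar product $\langle v,w\rangle=\sum_j m_jv_jw_j$. For $a\le k<d$, the map $S_k$ is the orthogonal reflection in the hyperplane $\{v_k=v_{k+1}\}$. Let $\nu_k$ be the unit normal for which $\langle v,\nu_k\rangle$ is a positive multiple of $v_{k+1}-v_k$. These normals are linearly independent.

A word $(k_1,\dots,k_r)$ in the letters $a,\dots,d-1$ is \emph{admissible} if there is a vector $v^0$ such that the vectors $v^i:=S_{k_i}v^{i-1}$ satisfy $\langle v^{i-1},\nu_{k_i}\rangle<0$ for $1\le i\le r$. The collisions of an isolated group of particles $a,\dots,d$ form an admissible word.

Bounds of the following type go back to Sinai \cite{Sinai}; see also \cite{Sevryuk,ABD}. We include a proof, since we allow multiple collisions.

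\begin{lem}\label{lem:count}
The maximal length $\Lambda(a,d)$ of an admissible word is finite.
\end{lem}

\begin{proof}
We show, by induction on the cardinality of $I$, that admissible words with letters in a set $I$ have bounded length. The case $I=\emptyset$ is trivial. Let the integer $C$ be a bound for all proper subsets of $I$, and let $F$ be the span of $\{\nu_k:k\in I\}$. There are $w\in F$ and $\delta>0$ such that
\[
\langle w,\nu_k\rangle=1\quad(k\in I),\qquad \max_{k\in I}|\langle v,\nu_k\rangle|\ge\delta\|v\|\quad(v\in F).
\]
Consider a nonempty admissible word with letters in $I$. After projecting and normalizing, we may assume that $v^0\in F$ and $\|v^0\|=1$. We have $v^i-v^{i-1}=\lambda_i\nu_{k_i}$ with $\lambda_i>0$, and hence
\[
\sum_i\lambda_i=\langle w,v^r-v^0\rangle\le2\|w\|.
\]
Any block of $C+1$ consecutive steps uses every letter of $I$. Choose $k\in I$ such that $|\langle v,\nu_k\rangle|\ge\delta$ for the vector $v$ at the start of the block. The quantity $\langle v^i,\nu_k\rangle$ changes sign within the block, so the sum of the $\lambda_i$ over the block is at least $\delta$. Thus there are at most $2\|w\|/\delta$ disjoint blocks.
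\end{proof}

Since speeds are bounded, only finitely many particles can be reached in a bounded time interval. By Lemma \ref{lem:count}, motions are therefore global, with finitely many collisions in bounded time intervals. Admissibility of a given word is an open condition on the masses, so $\Lambda(a,d)$ is a Borel function of $(m_a,\dots,m_d)$.

\subsection{Normalization and finite speed of propagation}\label{SS:norm}
In Sections \ref{S4} and \ref{S5} we choose the units of mass and time so that
\begin{equation}\label{norm}
m_n\ge1\ \text{ for all } n,\qquad \sum_n m_nv_n^2=1.
\end{equation}
For $J\subset\R$ we write
\[
\cE(t;J):=\sum_{n:\ x_n(t)\in J}m_nv_n(t)^2,
\]
and, dropping the factor $\frac12$, we call this the energy in $J$. By \eqref{norm}, we have $|v_n|\le1$ and
\begin{equation}\label{disp}
\sum_n\big(x_n(t+s)-x_n(t)\big)^2\le s^2,\qquad t,s\ge0.
\end{equation}
No particle can leave a closed interval whose endpoints move outwards with speed one. Two colliding particles are either both inside or both outside such an interval. Consequently,
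\begin{equation}\label{speed}
\cE\big(t+s;[x-s,x+s]\big)\ge\cE(t;\{x\}),\qquad t,s\ge0,\quad x\in\R.
\end{equation}

Fix $n_0\ge1$ such that $v_n(0)=0$ for $n\ge n_0$. For such $n$, let $\tau_n\in(0,\infty]$ be the time of the first collision of particle $n$. This collision is with particle $n-1$, and the sequence $(\tau_n)$ is nondecreasing. If $\tau_{n+1}<\infty$, then
\begin{equation}\label{tau}
x_n(\tau_n)=y_n,\qquad x_n(\tau_{n+1})=y_{n+1},\qquad\text{and so}\qquad \tau_{n+1}-\tau_n\ge y_{n+1}-y_n.
\end{equation}

\section{Opaque bonds}\label{S3}

\subsection{Lossless transmission}
The \emph{bond} $b$ is the pair of particles $(b,b+1)$. If $W$ is a matrix acting on $\R^{[a,d]}$ and $a\le b<d$, we denote by $W_{[a,b]}$ its principal submatrix with indices in $[a,b]$.

\begin{defn}
The bond $b$ is \emph{opaque} if $W_{[a,b]}$ is invertible for all $a\le b<d$ and every finite product $W$ of the matrices $S_a,\dots,S_{d-1}$, admissible or not.
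\end{defn}

If $b$ is opaque, we set
\[
\eta(a,b,d):=\min_W\ \min\big\{\|W_{[a,b]}v\|^2 : v\in\R^{[a,b]},\ \|v\|=1\big\}>0,
\]
where $W$ runs over the finitely many products of at most $\Lambda(a,d)$ factors. This number depends only on the masses $m_a,\dots,m_d$ and on the place of $b$ among them.

Suppose that the particles $a,\dots,d$ collide only with each other during $(t_1,t_2]$, and that $b+1,\dots,d$ are at rest at time $t_1$. Then Lemma \ref{lem:count} gives
\begin{equation}\label{leak}
\sum_{j=a}^{b}m_jv_j(t_2)^2\ \ge\ \eta(a,b,d)\sum_{j=a}^{d}m_jv_j(t_1)^2.
\end{equation}

\begin{lem}[Two species]\label{lem:unit}
Assume that all masses belong to $\{1,\mu\}$, where $\mu>0$ is not an algebraic unit. Then every bond $b$ with $m_b\ne m_{b+1}$ is opaque.
\end{lem}

\begin{proof}
Fix $a\le b<d$ and a product $W$ of $r$ factors, and replace the mass $\mu$ by a variable $z$. By \eqref{coll}, the entries of $(1+z)S_k(z)$ are polynomials of degree at most one with integer coefficients. Hence, with $q=r(b-a+1)$,
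\[
\Delta(z):=\det W_{[a,b]}(z)=\frac{Q(z)}{(1+z)^q},\qquad Q\in\Z[z],\quad \deg Q\le q.
\]
The constant coefficient of $Q$ is $\Delta(0)$, and the coefficient of $z^q$ is $\Delta(\infty)$.

Let $z=0$. Call the particles of mass $1$ heavy and the others light. A collision between particles of the same species exchanges their velocities. A collision between a heavy particle of velocity $V$ and a light one of velocity $v$ acts by
\[
(V,v)\mapsto(V,\,2V-v).
\]
If the heavy particles are listed first, each $S_k(0)$ is thus block lower triangular, and its two diagonal blocks are signed permutation matrices. The underlying permutations can only exchange neighbors of the same species. Since $m_b\ne m_{b+1}$, they preserve the set of indices $[a,b]$.

These properties pass to the product $W(0)$. It follows that $W_{[a,b]}(0)$ is block lower triangular, with signed permutation matrices as diagonal blocks. Therefore $\Delta(0)=\pm1$. At $z=\infty$ the two species exchange roles, and the same argument gives $\Delta(\infty)=\pm1$.

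Every root of $Q$ is therefore an algebraic unit, and $\Delta(\mu)\ne0$.
\end{proof}

\begin{lem}[One generic mass]\label{lem:generic}
Fix all the masses except $m_{b+1}=z$. Then the bond $b$ is opaque for all but countably many $z>0$.
\end{lem}

\begin{proof}
For fixed $a$, $d$ and a fixed word, $\Delta(z)=\det W_{[a,b]}(z)$ is a rational function of $z$. Every $S_k(z)$ has a limit as $z\to\infty$. In particular, $S_b(\infty)$ acts by
\[
(v_b,v_{b+1})\mapsto(2v_{b+1}-v_b,\,v_{b+1}).
\]
Consider the subspace of vectors supported in $[a,b]$. On it, $S_k(\infty)$ acts as a reflection if $k\le b$, and as the identity if $k>b$. Hence $\Delta(\infty)=\pm1$, and $\Delta$ has finitely many zeros. There are countably many choices of $a$, $d$ and the word.
\end{proof}

\subsection{Regular media}
The next definition collects the properties of the medium that are used in the rest of the proof.

\begin{defn}
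A medium is \emph{regular} if there are an integer $A\ge1$, positive numbers $(\eta_k)_{k\ge1}$ and a set $\mathcal R\subset\N$ of positive lower density such that, for all $n\in\mathcal R$ and all integers $k\ge1$:
\begin{itemize}
\item[(R1)] $k/A\le y_{n+k}-y_n\le Ak$;
\item[(R2)] there is an opaque bond $b\in[n+k,\,n+Ak]$;
\item[(R3)] $\eta(a,b,d)\ge\eta_k$ whenever $b$ is opaque and $n-k\le a\le b<d\le n+k$.
\end{itemize}
\end{defn}

\begin{lem}\label{lem:regular}
The media of Theorems \ref{T1} and \ref{T2} are regular, almost surely in the random cases.
\end{lem}

\begin{proof}
For the alternating gas, all bonds are opaque by Lemma \ref{lem:unit}. So (R2) holds for all $n$, and (R3) holds for all $n$ by periodicity. In case (1) of Theorem \ref{T1}, (R1) also holds for all $n$ if $A$ is large.

If the spacings are stationary and ergodic, the positive numbers $y_k/k$ converge almost surely to a positive finite limit. Thus (R1) holds at $n=0$, for all $k$, with a probability that tends to one as $A\to\infty$. The ergodic theorem then gives a set $\mathcal R$ of positive density. This settles case (2) of Theorem \ref{T1}.

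In Theorem \ref{T2}, the bond $0$ is opaque with positive probability. In case (1) this follows from Lemma \ref{lem:generic} and Fubini's theorem. In case (2) it follows from Lemma \ref{lem:unit}, because ergodicity implies $\mathbb P(m_0\ne m_1)>0$.

Almost surely, the opaque bonds therefore have a positive density, and the first opaque bond $b\ge k$ is $k+o(k)$. Hence we can fix $A$ so that (R1) and (R2) hold at $n=0$, for all $k$, with probability at least $3/4$. For each $k$, condition (R3) involves finitely many positive random variables. Choose $\eta_k$ so that it fails at $n=0$ with probability at most $2^{-k-2}$. All the conditions then hold at $n=0$ with probability at least $1/2$, and we conclude by the ergodic theorem.
\end{proof}

\section{Virial estimates behind the front}\label{S4}

In this section and the next, we fix a regular medium and a motion normalized by \eqref{norm}. Our goal is to show that $\tau_N/N\to\infty$. We fix $B\ge1$ and assume, for contradiction, that
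\begin{equation}\label{ball}
\tau_N\le BN
\end{equation}
for some large integer $N$.

There is $\theta\in(0,1)$ such that $\mathcal R\cap[n_0,N/2]$ has at least $2\theta N$ elements for all large $N$. Define
\begin{equation}\label{const}
D:=\frac B\theta,\qquad u:=\frac1{12AD},\qquad \kappa:=u^2\log(1+u),\qquad C_0:=\frac{3(B+1)}{\theta}.
\end{equation}
These constants do not depend on $N$. We call an index $n\in\mathcal R\cap[n_0,N/2]$ \emph{good} if
\begin{equation}\label{good}
\tau_{n+k}-\tau_n\le Dk\qquad\text{for } 1\le k\le N/2.
\end{equation}

\subsection{Integrability in time}
The first lemma is the usual covering argument for the one-sided maximal inequality.

\begin{lem}\label{lem:good}
There are at least $\theta N$ good indices.
\end{lem}

\begin{proof}
Take the smallest $n\in[n_0,N/2]$ for which \eqref{good} fails, together with a corresponding $k$. Then take the smallest such index that is at least $n+k$, and continue. We obtain disjoint intervals $[n,n+k)$, with $n+k\le N$, that cover all the indices where \eqref{good} fails. By \eqref{ball}, their total length is at most $\tau_N/D\le\theta N$.
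\end{proof}

For a good index $n$ and $s>0$, consider the energy in a cone with vertex $(\tau_n,y_n)$:
\[
H_n(s):=\cE\big(\tau_n+s;\,[y_n-3us,\,y_n+3us]\big).
\]

\begin{prop}[Integrability of the local energy]\label{prop:int}
There is a good index $n$ such that
\begin{equation}\label{int}
\int_1^N H_n(s)\,\frac{ds}{s}\le C_0.
\end{equation}
\end{prop}

\begin{proof}
Fix $(t,x)$ and write $s_n=t-\tau_n$. Let $\mathcal S(t,x)$ be the set of good indices $n$ with $s_n\ge1$ and $|x-y_n|\le3us_n$. We claim that
\begin{equation}\label{overlap}
\sum_{n\in\mathcal S(t,x)}\frac1{s_n}\le3.
\end{equation}
Let $n$ be the smallest element of $\mathcal S(t,x)$, and let $n'$ be any element. Then $s_{n'}\le s_n$, and (R1) gives
\[
n'-n\le A(y_{n'}-y_n)\le 6Au\,s_n=\frac{s_n}{2D}.
\]
Since $n'-n\le N/2$, \eqref{good} yields $s_n-s_{n'}\le D(n'-n)\le s_n/2$. So the sum in \eqref{overlap} has at most $1+s_n/2$ terms, each of them at most $2/s_n$. As $s_n\ge1$, this proves \eqref{overlap}.

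By \eqref{norm}, \eqref{ball} and \eqref{overlap},
\[
\sum_{n\text{ good}}\int_1^NH_n(s)\frac{ds}s
\le\int_0^{(B+1)N}\sum_j m_jv_j(t)^2\sum_{n\in\mathcal S(t,x_j(t))}\frac1{t-\tau_n}\,dt\le3(B+1)N.
\]
We conclude by Lemma \ref{lem:good}.
\end{proof}

\subsection{Monotonicity of the localized energy}
Once the integral in \eqref{int} is below the fixed threshold $\kappa$ on a long range of scales, the energy in a narrower cone is as small as we wish at the beginning of that range.

\begin{prop}\label{prop:mono}
Let $n$ be good, $1\le\ell\le L$ and $\ell'>2L$. If
\begin{equation}\label{small}
\int_\ell^{\ell'}H_n(s)\,\frac{ds}s<\kappa,
\end{equation}
then
\[
\cE\big(\tau_n+s;\,[y_n-us,\,y_n+us]\big)\le\frac{\kappa}{\log\big(\ell'/(2L)\big)}\qquad\text{for all } s\in[\ell,L].
\]
\end{prop}

\begin{proof}
Write $\zeta_j(s)=(x_j(\tau_n+s)-y_n)/s$. We first show that
\begin{equation}\label{slow}
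|v_j(\tau_n+s)|\le u\qquad\text{whenever } s\in[\ell,\ell'/2] \text{ and } |\zeta_j(s)|\le2u.
\end{equation}
If this failed for some $j$ and $s$, the point $x_j(\tau_n+s)$ would carry an energy at least $u^2$. By \eqref{speed}, we would have $H_n\ge u^2$ on $[s,(1+u)s]\subset[\ell,\ell']$. This interval would contribute at least $\kappa$ to the integral in \eqref{small}, which is impossible.

Let $\chi$ be a smooth even function, nonincreasing on $[0,\infty)$, equal to $1$ on $[-u,u]$ and to $0$ outside $[-2u,2u]$. Define
\[
\mathcal J(s):=\sum_j\chi(\zeta_j(s))\,m_jv_j(\tau_n+s)^2.
\]
Colliding particles have the same weight, so $\mathcal J$ is continuous. Between collisions,
\[
\mathcal J'(s)=\frac1s\sum_j\chi'(\zeta_j)\,(v_j-\zeta_j)\,m_jv_j^2.
\]
Let $s\in[\ell,\ell'/2]$. If $\chi'(\zeta_j)\ne0$, then $|v_j|\le u\le|\zeta_j|$ by \eqref{slow}. In that case $\zeta_j\chi'(\zeta_j)\le0$ and $\zeta_j(v_j-\zeta_j)\le0$, so the corresponding term is nonnegative. Hence $\mathcal J$ is nondecreasing on $[\ell,\ell'/2]$.

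Since $\mathcal J\le H_n$, we obtain, for $s\in[\ell,L]$,
\[
\mathcal J(s)\,\log\frac{\ell'}{2L}\le\int_L^{\ell'/2}\mathcal J(\sigma)\,\frac{d\sigma}{\sigma}<\kappa.
\]
Finally, $\mathcal J(s)$ bounds the energy in $[y_n-us,y_n+us]$.
\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

\subsection{Energy left behind by the front}
We now use opacity to bound the energy in the narrow cone from below.

\begin{prop}\label{prop:left}
For every $\ell\ge1$ there are $L(\ell)\ge\ell$ and $\ve(\ell)>0$, depending only on $\ell$, $A$, $D$ and $(\eta_k)$, with the following property. If $N\ge2L(\ell)$ and $n$ is good, then
\[
\cE\big(\tau_n+s;\,[y_n-us,\,y_n+us]\big)>\ve(\ell)\qquad\text{for some } s\in[\ell,L(\ell)].
\]
\end{prop}

\begin{proof}
Set
\[
p:=\lceil 4/u^2\rceil,\qquad k:=\lfloor A\ell\rfloor+1,\qquad k':=2A^2k,\qquad
L:=\frac{2A(Ak+p)}{u},\qquad d:=\lfloor AL\rfloor+1,
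\]
\[
\gamma:=\frac{u\ell}{4(p+k)},\qquad
\ve:=\frac12\min\Big\{\frac{\gamma^2}{L^2},\ \frac{\eta_d}{(2AD)^2}\Big\}.
\]
By \eqref{const}, $L=24A^2D(Ak+p)$. Hence $\ell\le k'\le Dk'\le L<d$ and $Ak+p<d$.

Shift the labels, the space variable and the time variable so that $n=0$, $y_0=0$ and $\tau_0=0$. Suppose, for contradiction, that
\begin{equation}\label{quiet}
\cE(s;[-us,us])\le\ve\qquad\text{for all } s\in[\ell,L].
\end{equation}
By \eqref{tau} and (R1), we have $\tau_j\ge y_j\ge j/A$ for $j\ge1$. Thus at time $\ell$ the particles $j\ge k$ are still at rest, at the sites $y_j>\ell$. Likewise, the particles $j\ge d$ have no collision up to time $L$. Moreover, \eqref{disp} shows that, for each $s>0$,
\begin{equation}\label{few}
\text{at most $p$ particles satisfy }\ x_j(s)-x_j(0)\ge us/2.
\end{equation}

\medskip
\noindent\emph{Step 1: a bounded group of particles is isolated.}
At time $0$, the particles $j\le0$ lie in $(-\infty,0]$. By \eqref{few}, at most $p$ of them lie in $[u\ell/2,\infty)$ at time $\ell$. So at time $\ell$ the interval $[u\ell/2,u\ell]$ contains at most $p+k-1$ particles. It therefore contains an interval $(\xi-\gamma,\xi+\gamma)$ free of particles.

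This fixed interval is contained in $[-us,us]$ for all $s\ge\ell$. By \eqref{quiet}, a particle located in it at a time $s\in[\ell,L]$ has speed at most $\sqrt\ve<\gamma/L$. Consequently, no particle reaches the point $\xi$ during $[\ell,L]$.

Let $a$ be the first particle to the right of $\xi$ during this time interval. By the above, $-p<a\le k$. The particles $a,\dots,d$ collide only with each other during $[\ell,L]$, and their energy $e:=\sum_{j=a}^dm_jv_j^2$ is constant there.

\medskip
\noindent\emph{Step 2: the group carries a definite energy.}
Since $k'\le L\le N/2$, \eqref{good} gives
\[
\ell<\tau_k<\tau_{k'}\le Dk'\le L.
\]
For $k\le j<k'$, particle $j$ belongs to the group. By \eqref{tau}, it travels from $y_j$ to $y_{j+1}$ during $[\tau_j,\tau_{j+1}]$, with speed at most $\sqrt e$. Summing over $j$ and using (R1),
\[
\sqrt e\,Dk'\ \ge\ y_{k'}-y_k\ \ge\ \frac{k'}A-Ak=\frac{k'}{2A}.
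\]
Hence $e\ge(2AD)^{-2}$.

\medskip
\noindent\emph{Step 3: part of this energy is in the cone at time $L$.}
By (R2), there is an opaque bond $b\in[k,Ak]$. We have $-d\le a\le b<d$, and the particles $b+1,\dots,d$ are at rest at time $\ell$. By \eqref{leak}, (R3) and Step 2,
\begin{equation}\label{remains}
\sum_{j=a}^bm_jv_j(L)^2\ \ge\ \eta_d\,e\ \ge\ 2\ve.
\end{equation}
At time $0$, the $p+1$ particles $b,\dots,b+p$ are at sites $y_j\le A(Ak+p)=uL/2$. If $x_b(L)>uL$, then, since the order of the particles is preserved, all of them have moved by more than $uL/2$. This is excluded by \eqref{few}. Thus the particles $a,\dots,b$ lie in $(\xi,uL]$ at time $L$, and \eqref{remains} contradicts \eqref{quiet}.
\end{proof}

\subsection{End of proof of Theorems \ref{T1} and \ref{T2}}
Define an increasing sequence of scales by
\[
\ell_0:=1,\qquad \ell_{i+1}:=2L(\ell_i)\exp\big(\kappa/\ve(\ell_i)\big),
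\]
and fix an integer $K>C_0/\kappa$. These quantities do not depend on $N$.

Assume that \eqref{ball} holds for a large $N\ge\ell_K$, and let $n$ be the good index given by Proposition \ref{prop:int}. By \eqref{int}, there is $i<K$ such that
\[
\int_{\ell_i}^{\ell_{i+1}}H_n(s)\,\frac{ds}s\le\frac{C_0}K<\kappa.
\]
Proposition \ref{prop:mono}, applied with $\ell=\ell_i$, $L=L(\ell_i)$ and $\ell'=\ell_{i+1}$, gives
\[
\cE\big(\tau_n+s;\,[y_n-us,\,y_n+us]\big)\le\ve(\ell_i)\qquad\text{for all } s\in[\ell_i,L(\ell_i)].
\]
Since $N\ge\ell_{i+1}\ge2L(\ell_i)$, this contradicts Proposition \ref{prop:left}.

Hence $\tau_N>BN$ for all large $N$. As $B$ is arbitrary, $\tau_N/N\to\infty$. By (R1) we have $y_N=O(N)$, and it follows that $X(t)=o(t)$ for every motion in a regular medium. By Lemma \ref{lem:regular}, this applies to the media of Theorems \ref{T1} and \ref{T2}.

The hypotheses of both theorems are invariant under the reflection $(n,x)\mapsto(-n,-x)$. So in the blast problem the same bound holds for the left front. Thus $R(t)=o(t)$ in both problems. \qed

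\section{Proof of Theorem \ref{T3} and Proposition \ref{P4}}\label{S6}

We return to the original units. Both proofs use the classical virial identity. For a set of particles that collide only with each other, the sum $\sum m_jx_jv_j$ is continuous in time, because a collision takes place at a single point and conserves momentum. Between collisions,
\begin{equation}\label{virial}
\frac{d}{dt}\sum m_jx_jv_j=\sum m_jv_j^2.
\end{equation}

\subsection{The splash problem}

\begin{proof}[Proof of Theorem \ref{T3}]
For $k\ge0$, let
\[
P_k(t):=\sum_{j\ge k}m_jv_j(t).
\]
Then $P_0$ is a positive constant. For $k\ge1$, the quantity $P_k$ changes only in collisions between $k-1$ and $k$, and by \eqref{coll} these increase it. It is bounded, since $P_k=P_0-\sum_{j<k}m_jv_j$. So each $P_k$ converges as $t\to\infty$, and each $v_k(t)$ has a limit $w_k$.

Since $x_k(t)/t\to w_k$, we have $w_0\le w_1\le\cdots$. Since $\sum_k m_kw_k^2\le2E$, we also have $w_k\to0$. Therefore $w_k\le0$ for all $k$.

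Suppose that some $w_k$ vanishes, and let $a$ be the first such index. Then $w_k=0$ for all $k\ge a$. Consequently, for $k\ge a$ and $t\ge0$,
\begin{equation}\label{impulse}
P_k(t)\le \lim_{s\to\infty}P_k(s)=P:=P_0-\sum_{j<a}m_jw_j>0.
\end{equation}
If $a\ge1$, then $x_a-x_{a-1}\to\infty$. In all cases, the particles $j\ge a$ collide only with each other after some time $t_0$. For $t\ge t_0$ we then have $P_a(t)=P$. The quantity $e:=\sum_{j\ge a}m_jv_j^2$ is constant for $t\ge t_0$, and it is positive because $P\neq0$.

Let $M=M(t)$ be the first index greater than $a$ with $y_M>X(t)$. The particles $j\ge M$ are undisturbed at time $t$. Summation by parts and \eqref{impulse} give, for $t\ge t_0$,
\[
\sum_{j\ge a}m_jx_jv_j=x_aP_a+\sum_{k=a+1}^{M}(x_k-x_{k-1})P_k\ \le\ P\,y_M.
\]
By \eqref{virial}, the left-hand side equals $et+O(1)$. In our media $y_{n+1}/y_n\to1$, so the right-hand side is $o(t)$ by Theorem \ref{T1} or \ref{T2}. This is a contradiction, and so $w_k<0$ for every $k$.

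Since $w_k<0$ and $w_k\to0$, there are arbitrarily large $d$ with $w_d<w_{d+1}$. For such $d$, the particles $0,\dots,d$ are eventually isolated. By Lemma \ref{lem:count}, they undergo finitely many collisions. After its last collision, particle $k$ moves with the velocity $w_k<0$.
\end{proof}

\subsection{The lower bound}

\begin{proof}[Proof of Proposition \ref{P4}]
Let $\mathcal V(t):=\sum_nm_n\big(x_n(t)^2-y_n^2\big)$. Only disturbed particles contribute to this sum. By \eqref{virial},
\[
\mathcal V(t)=2Et^2+O(t).
\]
The disturbed particles are confined between the first site to the left of $-R(t)$ and the first site to the right of $R(t)$. Let $R^*=R^*(t)$ be the larger of the absolute values of these two sites, and let $\mathcal M(r):=\sum_{|y_n|\le r}m_n$. Then
\[
\mathcal V(t)\le\sum_{|y_n|\le R^*}m_n\big((R^*)^2-y_n^2\big)=\int_0^{R^*}2r\,\mathcal M(r)\,dr.
\]
In particular $R^*\to\infty$, and hence $R\to\infty$. Since $\mathcal M(r)\sim2\rho r$, we obtain
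\[
2Et^2+O(t)\le\Big(\frac43+o(1)\Big)\rho\,(R^*)^3.
\]
The existence of a positive mass density on each side implies that $y_{n+1}/y_n\to1$ as $|n|\to\infty$. Thus $R^*/R\to1$, and the proposition follows.
\end{proof}

\end{document}
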